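\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\critset}[2]{\operatorname{crit}_{#1}(#2)}
\newcommand{\numcrit}[2]{\left\vert\operatorname{crit}_{#1}\left(#2\right)\right\vert}
\newcommand{\kcol}{$k$-\textsc{Colouring}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}

\title{Vertex-critical $(P_5,H)$-free graphs:\\ a dichotomy for every graph $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if its chromatic number is $k$ and drops whenever a vertex is deleted. It is $(P_5,H)$-free if neither the five-vertex path nor $H$ is among its induced subgraphs.

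We determine all graphs $H$ such that, for every $k$, the number of $k$-vertex-critical $(P_5,H)$-free graphs is finite. This happens exactly when, for some $q\ge 2$, $H$ is an induced subgraph of the graph on $\{0,1,\dots,3q+1\}$ in which two integers are adjacent if they differ by at least $q$. Beaton and Cameron (2026) settled the case where $H$ is bipartite and asked for the general answer. Our theorem proves their conjecture for $3$-chromatic $H$, and it gives finiteness for the two open five-vertex cases $K_5-e$ and $\overline{P_3+2P_1}$. We also obtain a complete dichotomy for the single value $k=5$, where any finite set of graphs may be forbidden along with $P_5$. This solves a second problem of Beaton and Cameron.

Both dichotomies come from a structure theorem: every sufficiently large $k$-vertex-critical $P_5$-free graph contains a large member of one of two explicit families as an induced subgraph.
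\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is \emph{$k$-vertex-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. The $(k+1)$-vertex-critical graphs are the minimal obstructions to \kcol{}, the problem of deciding whether a graph is $k$-colourable. If a hereditary class has only finitely many of them, then searching for each in turn solves \kcol{} on the class in polynomial time, and every negative answer comes with a certificate of bounded size. A graph is \emph{$(H_1,\dots,H_m)$-free} if it has no induced subgraph isomorphic to any $H_i$. As in~\cite{BC}, we write $\critset{k}{H_1,\dots,H_m}$ for the set of $k$-vertex-critical $(H_1,\dots,H_m)$-free graphs, up to isomorphism.

The case of one forbidden graph is now understood. Chudnovsky, Goedgebeur, Schaudt, and Zhong~\cite{CGSZ} determined when $\critset{4}{H}$ is finite. Rz\k{a}\.zewski~\cite{Rz} recently completed the classification for $k\ge5$ by proving that $\critset{k}{P_4+\ell P_1}$ is always finite.

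For two forbidden graphs, most attention has gone to the pairs $(P_5,H)$. On $P_5$-free graphs, \kcol{} is solvable in polynomial time for each fixed $k$~\cite{HKLSS}. However, while $\critset{4}{P_5}$ is finite~\cite{BHS}, the set $\critset{k}{P_5}$ is infinite for each $k\ge5$~\cite{HMRSV}. K.~Cameron, Goedgebeur, Huang, and Shi~\cite{CGHS} showed that forbidding a graph $H$ of order $4$ restores finiteness unless $H$ is $2P_2$ or $K_3+P_1$, and they asked what happens for order $5$. Many graphs have since been handled one at a time; see, for example,~\cite{BH,DHHMMP,Jooken,KP} and the list in~\cite{BC}.

The strongest general result is due to Beaton and Cameron~\cite{BC}. They proved that, for bipartite $H$ and $k\ge5$, the set $\critset{k}{P_5,H}$ is finite precisely when $H$ is $2P_2$-free. They also proved finiteness when $H$ is a complete bipartite graph with one edge added. Their work left three graphs of order $5$, namely $\overline{P_3+2P_1}$, $K_5-e$, and $K_5$. They point out that $K_4$ was the only $4$-chromatic $H$ for which finiteness was known, and they posed the following problems and conjecture.

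\begin{problem}[\cite{BC}]\label{prob:all}
Determine the graphs $H$ with $\chi(H)\ge3$ such that $\critset{k}{P_5,H}$ is finite for every $k$.
\end{problem}

\begin{conjecture}[\cite{BC}]\label{conj:three}
If $\chi(H)=3$, then $\critset{k}{P_5,H}$ is finite for every $k\ge5$ exactly when $H$ is $(2P_2,K_3+P_1,C_5,\overline{C_6},\textup{net},\textup{co-net})$-free.
\end{conjecture}

\begin{problem}[\cite{BC}]\label{prob:five}
Determine the graphs $H$ with an induced $C_5$ such that $\critset{5}{P_5,H}$ is finite.
\end{problem}

The value $k=5$ is singled out because $\critset{k}{P_5,C_5}$ is finite for $k=5$~\cite{HMRSV} but infinite for every $k\ge6$~\cite{CH}.

\subsection{Our contributions}

We solve Problems~\ref{prob:all} and~\ref{prob:five} and prove Conjecture~\ref{conj:three}. The answers involve the following graphs.

\begin{definition}\label{def:graphs}
For positive integers $p$ and $q$, let $T(p,q)$ be the graph on $\{0,1,\dots,p-1\}$ in which $i$ and $j$ are adjacent if and only if $|i-j|\ge q$. Put
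\[
Y_q=T(3q+2,q)\qquad\text{and}\qquad U_q=T(4q,q).
\]
The \emph{spiral} $S_n$ is the graph on $\{v_1,\dots,v_n\}$ in which, for $i<j$, the vertices $v_i$ and $v_j$ are adjacent if and only if $j-i=1$ or $j-i\equiv2,3\pmod4$.
\end{definition}

Our main result (Theorem~\ref{thm:main}) is that, for every graph $H$,
\begin{quote}
$\numcrit{k}{P_5,H}<\infty$ for all $k$ if and only if $H$ is an induced subgraph of $Y_q$ for some $q\ge2$.
\end{quote}
Both $K_5-e$ and $\overline{P_3+2P_1}$ are induced subgraphs of $Y_2$, so finiteness holds for them. We also prove two dichotomies in which $k$ is fixed.
\begin{itemize}
\item $\numcrit{5}{P_5,H_1,\dots,H_m}<\infty$ if and only if some $H_i$ is an induced subgraph of a spiral (Theorem~\ref{thm:five}).
\item Let $k\ge5$, and let $H$ be $K_4$-free with no induced $\overline{C_m}$ for $m\ge k$. Then $\numcrit{k}{P_5,H}<\infty$ if and only if $\overline H$ is a unit interval graph (Theorem~\ref{thm:K4free}).
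\end{itemize}
The second statement contains both the bipartite dichotomy of~\cite{BC} and Conjecture~\ref{conj:three}.

All of our finiteness results follow from Theorem~\ref{thm:structure}, which says that $\critset{k}{P_5,S_n,U_n}$ and $\critset{5}{P_5,S_n}$ are finite for all $k$ and $n$. The corresponding step in~\cite{BC} is that large critical $P_5$-free graphs contain large half-graphs. It is proved there by bounding the order of $k$-colourable prime graphs with a theorem of Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}. No such bound exists when $H$ is not bipartite, since half-graphs are prime, bipartite, and $P_5$-free. We also pass to a prime graph, as in~\cite{BC,BH}, but we then compare the colourings obtained by deleting different vertices. This produces a long walk with tightly controlled chords. These walks are related to the propagation paths used for list $3$-colouring in~\cite{CGSZ}. Nested neighbourhoods were also combined with Ramsey's theorem by Jooken~\cite{Jooken} in his treatment of the cricket.

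\subsection{Outline}

Section~\ref{sec:prelims} collects notation and the known results that we use. In Section~\ref{sec:walks} we find the long walks just mentioned, and in Section~\ref{sec:unavoidable} we extract $S_n$ or $U_n$ from them. In Section~\ref{sec:dichotomy} we compare these graphs with the infinite families of~\cite{CH,HMRSV} and deduce the dichotomies. Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. We write $x\sim y$ if $x$ and $y$ are adjacent and $x\nsim y$ otherwise, including when $x=y$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A vertex outside a set $X$ is \emph{mixed} on $X$ if it has both a neighbour and a non-neighbour in $X$. If $X$ induces a connected graph, such a vertex is adjacent to exactly one end of some edge in $X$. A nonempty set is \emph{homogeneous} if no vertex is mixed on it, and it is \emph{proper} if it is not the whole vertex set. A graph is \emph{prime} if all its proper homogeneous sets are singletons. The \emph{net} is a triangle with a pendant vertex attached to each corner, and the \emph{co-net} is its complement. We write $R(s,t)$ for the usual Ramsey number.

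The vertices of an induced path are always listed in path order. No two vertices of $P_5$ have the same neighbourhood, and the same holds for $U_n$. Hence a list of vertices with the adjacencies and non-adjacencies of one of these graphs automatically consists of distinct vertices.

\begin{lemma}[\cite{HMRSV}]\label{lem:hom}
A proper homogeneous set of a $k$-vertex-critical graph induces a $j$-vertex-critical graph for some $j<k$.
\end{lemma}

\begin{theorem}[\cite{Gallai}]\label{thm:gallai}
Let $G$ have at least two vertices, and suppose that $G$ and $\overline G$ are connected. Then the maximal proper homogeneous sets partition $V(G)$, any two of them are complete or anticomplete, and a set consisting of one vertex from each induces a prime graph.
\end{theorem}

A graph is a \emph{unit interval graph} if its vertices can be given distinct real numbers so that two vertices are adjacent exactly when their numbers differ by less than $1$. The numbers $i/q$ show that $\overline{T(p,q)}$ is a unit interval graph. We state the classical characterization in complementary form; recall that $\overline{C_4}=2P_2$ and $\overline{C_5}=C_5$.

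\begin{theorem}[\cite{Roberts,Wegner}]\label{thm:unit}
$\overline H$ is a unit interval graph if and only if $H$ has no induced $K_3+P_1$, net, co-net, or $\overline{C_m}$ with $m\ge4$.
\end{theorem}

\section{Taut walks in large $k$-vertex-critical graphs}\label{sec:walks}

We first show that prime $P_5$-free graphs of bounded chromatic number have no large induced matching. Induced matchings in general prime graphs are analysed in~\cite{CKOS}; in our setting there is a short direct argument.

\begin{lemma}\label{lem:matching}
For every $k$ there is an integer $\mu$ such that every $k$-colourable prime $P_5$-free graph is $\mu P_2$-free.
\end{lemma}
\begin{proof}
Let $Q$ be such a graph. An \emph{$(N,s)$-system} is a family of $N$ disjoint, pairwise anticomplete vertex sets, each inducing a connected graph that contains $K_s$. We show, for $N,s\ge2$, that if $Q$ has a $(kR(3,N),s)$-system, then it has an $(N,s+1)$-system. This suffices, because an induced $\mu P_2$ is a $(\mu,2)$-system and $Q$ has no $(2,k+1)$-system.

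Choose a $(kR(3,N),s)$-system $\{X_i\}$ whose union is as large as possible. As $Q$ is prime, some vertex $c_i$ is mixed on $X_i$. Choose an edge $a_ib_i$ in $X_i$ with $c_i\sim a_i$ and $c_i\nsim b_i$. The vertex $c_i$ lies in no $X_j$. It is not mixed on any $X_j$ with $j\ne i$, since it would then be the middle vertex of an induced $P_5$. In particular the $c_i$ are distinct. By maximality we cannot add $c_i$ to $X_i$, so $c_i$ has a neighbour in $X_{\sigma(i)}$ for some $\sigma(i)\ne i$. Thus $c_i$ is complete to $X_{\sigma(i)}$.

Take a set $I$ of $R(3,N)$ indices such that $\{c_i:i\in I\}$ is stable. Call distinct $i,j\in I$ \emph{related} if $c_i$ is complete to $X_j$. This relation is symmetric, as otherwise $b_i,a_i,c_i,a_j,c_j$ would be an induced $P_5$. No three indices $i,j,l$ are pairwise related, as otherwise $b_i,c_j,b_l,c_i,b_j$ would be an induced $P_5$. So there is a set $J\subseteq I$ of $N$ pairwise unrelated indices.

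Let $i,j\in J$ be distinct. If $c_j$ had a neighbour $z\in X_{\sigma(i)}$, then $b_i,a_i,c_i,z,c_j$ would be an induced $P_5$. Hence $c_j$ is anticomplete to $X_{\sigma(i)}$, and in particular $\sigma(i)\ne\sigma(j)$. The sets $X_{\sigma(i)}\cup\{c_i\}$ with $i\in J$ therefore form an $(N,s+1)$-system.
\end{proof}

\begin{lemma}\label{lem:partition}
For every $k$ there is an integer $p$ with the following property. The vertex set of every $k$-colourable prime $P_5$-free graph can be partitioned into at most $p$ stable sets so that, for any two parts $A$ and $B$, the sets $N(a)\cap B$ with $a\in A$ are linearly ordered by inclusion.
\end{lemma}
\begin{proof}
We use the well-known fact that a connected bipartite $P_5$-free graph is $2P_2$-free. Indeed, the two edges of an induced $2P_2$, together with a shortest path between them, would form an induced path on at least five vertices.

Fix a $k$-colouring, and take $\mu$ from Lemma~\ref{lem:matching}. Any two colour classes induce a graph in which fewer than $\mu$ components have an edge. For each vertex $v$, record its colour $i$. For each colour $j\ne i$, also record the component containing $v$ in the graph induced by colours $i$ and $j$, or just the word ``isolated'' if that component is a single vertex. Grouping the vertices by their records gives at most $k\mu^{k-1}$ stable sets. If there is an edge between parts $A$ and $B$, then $A\cup B$ lies within one of these components, so it induces a $2P_2$-free graph. This is the required property.
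\end{proof}

A \emph{walk} $w_0w_1\dots w_L$ has \emph{length} $L$ and may repeat vertices. Its \emph{step $t$} is the pair $(w_t,w_{t+1})$. A \emph{subwalk} consists of consecutive terms of the walk.

\begin{definition}\label{def:taut}
A labelling of the steps of a walk $w_0w_1\dots w_L$ is \emph{taut} if, whenever steps $s<t$ have the same label, $w_s,w_{s+1},w_t,w_{t+1}$ is an induced $P_4$. The walk is \emph{$h$-taut} if it has a taut labelling with at most $h$ labels.
\end{definition}

So for steps $s<t$ with the same label we have $w_t\sim w_{s+1}$ but $w_s\nsim w_{t+1}$. Subwalks of $h$-taut walks are $h$-taut. The next lemma provides taut walks that are as long as we like compared with their number of labels.

\begin{lemma}\label{lem:walk}
Let $k\ge1$, and let $f$ be a function from the positive integers to the positive integers. There is an integer $N(k,f)$ such that every $k$-vertex-critical $P_5$-free graph with at least $N(k,f)$ vertices has a proper induced subgraph containing, for some $h\ge1$, an $h$-taut walk of length $f(h)$.
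\end{lemma}
\begin{proof}
We use induction on $k$. For $k\le2$ the statement holds vacuously with $N(k,f)=3$. Let $k\ge3$, and let $G$ be a $k$-vertex-critical $P_5$-free graph that is sufficiently large in terms of $k$ and $f$.

By Lemma~\ref{lem:hom} and induction, we may assume that every proper homogeneous set has fewer than $N'=\max_{j<k}N(j,f)$ vertices. The graph $G$ is connected because it is critical. Its complement is connected too, since otherwise $V(G)$ would be the union of two proper homogeneous sets. Let $Q$ be the prime induced subgraph given by Theorem~\ref{thm:gallai}. For $v\in V(Q)$, let $M_v$ be the maximal proper homogeneous set containing $v$. Since $|V(Q)|\ge|V(G)|/N'$, the graph $Q$ is also large. Partition $V(Q)$ into at most $p$ parts as in Lemma~\ref{lem:partition}, and put
\[
h_0=p^2(k-1),\qquad h_1=f(h_0).
\]
We will find an $h$-taut walk of length $f(h)$ with $h\in\{h_0,h_1\}$. As $G$ is large, such a walk misses a vertex of $G$.

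For each $x\in V(Q)$, fix a colouring $\varphi_x$ of $G-M_x$ with colours $1,\dots,k-1$. Let $\Phi_x(v)$ be the set of colours that $\varphi_x$ uses on $M_v$, with $\Phi_x(x)=\emptyset$. For distinct $x,y\in V(Q)$, define a digraph $Q_{xy}$ on $V(Q)$ in which $(u,v)$ is an arc if and only if
\[
u\sim v\quad\text{and}\quad\Phi_y(u)\cap\Phi_x(v)\ne\emptyset.
\]

We claim that $Q_{xy}$ has a directed path from $x$ to $y$. Let $Z$ be the set of vertices reachable from $x$, and suppose that $y\notin Z$. Colour $M_v$ by $\varphi_y$ if $v\in Z$ and by $\varphi_x$ if $v\notin Z$. This colours every vertex of $G$, since $x\in Z$ and $y\notin Z$. A monochromatic edge would join $M_u$ to $M_v$ for some $u\in Z$ and $v\notin Z$, and then $(u,v)$ would be an arc leaving $Z$. So $G$ is $(k-1)$-colourable, a contradiction.

Fix a shortest directed path $P_{xy}$ from $x$ to $y$ in $Q_{xy}$. Give each arc $(u,v)$ of this path a \emph{type} $(A,B,\gamma)$, where $A$ and $B$ are the parts containing $u$ and $v$, and $\gamma$ is a colour chosen from $\Phi_y(u)\cap\Phi_x(v)$. There are at most $h_0$ types, and always $A\ne B$.

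\medskip
\noindent\textit{Case 1:} Some $P_{xy}=u_0u_1\dots u_\ell$ has $\ell\ge f(h_0)$.

Suppose that steps $s<t$ both have type $(A,B,\gamma)$. Then $\gamma\in\Phi_y(u_s)\cap\Phi_x(u_{t+1})$. As the path is shortest, $(u_s,u_{t+1})$ is not an arc, so $u_s\nsim u_{t+1}$. The neighbourhoods of $u_s$ and $u_t$ in $B$ are comparable, so $u_t\sim u_{s+1}$. Since $A$ and $B$ are stable, $u_s,u_{s+1},u_t,u_{t+1}$ is an induced $P_4$. Thus $P_{xy}$ is $h_0$-taut.

\medskip
\noindent\textit{Case 2:} Every $P_{xy}$ has length less than $h_1$.

Order $V(Q)$ arbitrarily, and colour each pair $x<y$ by the sequence of types along $P_{xy}$. The number of possible sequences is bounded in terms of $k$ and $f$. Put $m=f(h_1)$. By Ramsey's theorem there are $x_1<\dots<x_{m+1}$ such that all the paths
\[
P_{x_ix_{i+1}}=u^i_0u^i_1\dots u^i_\ell\qquad(1\le i\le m)
\]
have the same sequence of types. Here $1\le\ell<h_1$. Concatenate these paths in order, and give the step $(u^i_t,u^i_{t+1})$ the label $t$. The resulting walk has length at least $f(h_1)$, so it remains to check that this labelling is taut.

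Fix $t$, and let $(A,B,\gamma)$ be the corresponding type. For $i<m$, the $i$th path gives $\gamma\in\Phi_{x_{i+1}}(u^i_t)$, and the next path gives $\gamma\in\Phi_{x_{i+1}}(u^{i+1}_{t+1})$. As $\varphi_{x_{i+1}}$ is a proper colouring, $u^i_t\nsim u^{i+1}_{t+1}$. But $u^{i+1}_t\sim u^{i+1}_{t+1}$, so the choice of the partition gives
\[
N(u^1_t)\cap B\subsetneq N(u^2_t)\cap B\subsetneq\dots\subsetneq N(u^m_t)\cap B.
\]
Moreover, $u^j_{t+1}$ first appears in the $j$th of these sets. Hence $u^i_t,u^i_{t+1},u^j_t,u^j_{t+1}$ is an induced $P_4$ whenever $i<j$.
\end{proof}

\section{Two unavoidable families of induced subgraphs}\label{sec:unavoidable}

Call a graph \emph{$n$-admissible} if it is $P_5$-free and, in addition, is $U_n$-free or $4$-colourable. In this section we show that a long taut walk in an $n$-admissible graph forces an induced $S_n$. We begin by finding the period-four pattern of the spiral between distant pieces of the walk.

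\begin{lemma}\label{lem:blocks}
For all $h,m,n\ge1$ there is an integer $\ell(h,m,n)$ with the following property. Every $h$-taut walk of length at least $\ell(h,m,n)$ in an $n$-admissible graph has four subwalks $x^i_0x^i_1\dots x^i_m$ $(1\le i\le4)$ that occupy disjoint intervals of positions, occur in this order, start at positions congruent modulo $4$, and satisfy
\begin{equation}\label{eq:pattern}
x^i_s\sim x^j_t\iff t-s\equiv2,3\pmod4
\end{equation}
whenever $i<j$ and $s\le t$.
\end{lemma}
\begin{proof}
Let $G$ be the graph. Since the subwalks can be truncated afterwards, we may assume that $m+1$ is a multiple of $4$. Cut the walk into consecutive \emph{blocks} of $m+1$ terms, discarding any remainder. If the walk is long enough, the pigeonhole principle and Ramsey's theorem give $N=\max\{5,4n\}$ blocks $x^i_0\dots x^i_m$, numbered in their order along the walk, such that:
\begin{itemize}
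\item all $N$ blocks have the same sequence of labels;
\item for each ordered pair $(s,t)$, either $x^i_s\sim x^j_t$ for all $i<j$, or $x^i_s\nsim x^j_t$ for all $i<j$;
\item if $G$ is $4$-colourable, then in some fixed $4$-colouring the colour of $x^i_t$ depends only on $t$.
\end{itemize}

Call $\Lambda_t=(x^1_t,\dots,x^N_t)$ a \emph{layer}. Layers $A=(a_i)$ and $B=(b_i)$ are \emph{joined} if $a_i\sim b_j$ for all $i\ne j$, and \emph{separated} if $a_i\nsim b_j$ for all $i\ne j$. We write $A\to B$ if, for all $i\ne j$, we have $a_i\sim b_j$ exactly when $i>j$. By tautness, each layer is separated from itself, and $\Lambda_t\to\Lambda_{t+1}$ for $t<m$. Below, the terms of a layer are denoted by the matching lower-case letter.

\medskip
\noindent\textit{Claim 1:} If $A\to B\to C$, then $A$ and $C$ are joined.

If $a_i\nsim c_j$ for all $i>j$, then $a_3,b_1,a_5,b_4,c_2$ is an induced $P_5$. So $a_i\sim c_j$ for all $i>j$. If now $a_i\nsim c_j$ for all $i<j$, then $b_1,a_3,c_2,b_5,c_4$ is an induced $P_5$. This proves the claim.

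\medskip
\noindent\textit{Claim 2:} If $A\to B\to C\to D$, then $A$ and $D$ are joined or $D\to A$. If $G$ is $U_n$-free, then $D\to A$.

By Claim 1, $A$ is joined to $C$ and $B$ is joined to $D$. If $a_i\nsim d_j$ for all $i<j$, then $c_4,a_2,b_1,d_5,b_3$ is an induced $P_5$. So $a_i\sim d_j$ for all $i<j$, and the two possibilities for $i>j$ give the two outcomes. If $A$ and $D$ are joined, then we obtain an induced $U_n$ by letting $a_{4i}$, $b_{4i-1}$, $c_{4i-2}$, $d_{4i-3}$ play the roles of $n-i$, $2n-i$, $3n-i$, $4n-i$, respectively, for $1\le i\le n$.

\medskip
\noindent\textit{Claim 3:} If $s\equiv t\pmod4$, then $\Lambda_s$ and $\Lambda_t$ are separated.

Suppose first that $G$ is $4$-colourable. By Claims 1 and 2 there is an edge between any two of four consecutive layers, so four consecutive layers have four different colours. The colours of the layers therefore repeat with period $4$, and the claim follows.

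Now suppose that $G$ is $U_n$-free. If $A\to B\to C\to D\to E\to F$, then Claim 2 gives $D\to A$ and $F\to C$. Applying it again to $F\to C\to D\to A$ gives $A\to F$. Thus any chain of at least five arrows can be shortened by four without changing its ends. It follows that $\Lambda_u\to\Lambda_v$ whenever $v-u\equiv1\pmod4$. Indeed, if $u<v$, shorten the chain from $\Lambda_u$ to $\Lambda_v$ to one arrow. If $v<u$, shorten the chain from $\Lambda_v$ to $\Lambda_u$ to three arrows and apply Claim 2.

Put $A=\Lambda_s$ and $A'=\Lambda_t$. As $m\ge3$, there are layers $B$ and $D$ whose indices are congruent to $s+1$ and $s-1$, respectively. Then $D\to A\to B$ and $D\to A'\to B$, and $D$ is joined to $B$. If $A$ and $A'$ are not separated, we may assume by symmetry that $a_i\sim a'_j$ for all $i>j$. Then $a'_2,a_4,b_3,d_1,b_5$ is an induced $P_5$. This proves the claim.

\medskip
We now prove~\eqref{eq:pattern} for all $1\le i<j\le N$ by induction on $t-s$. It is already known when $t-s\le2$ or $t-s\equiv0\pmod4$. Suppose that it fails for some other pair $(s,t)$. It then fails for this pair for all $i<j$, and the appropriate row below is an induced $P_5$.
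\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|l|}
\hline
(t-s)\bmod4&\text{Assumed for }i<j&\text{Induced }P_5\\ \hline
1&x^i_s\sim x^j_t&x^5_t,\ x^2_s,\ x^1_{s+1},\ x^4_{t-1},\ x^3_{s+1}\\
2&x^i_s\nsim x^j_t&x^2_s,\ x^1_{s+1},\ x^3_{t-2},\ x^4_t,\ x^5_{t-1}\\
3&x^i_s\nsim x^j_t&x^4_{s+2},\ x^2_s,\ x^1_{s+1},\ x^5_t,\ x^3_{s+1}\\ \hline
\end{array}
\]
In each row, the pair with subscripts $s$ and $t$ is governed by the assumption. Every other pair is governed by the inductive hypothesis or by a relation $\Lambda_u\to\Lambda_{u+1}$. This contradiction proves~\eqref{eq:pattern}, and we take the first four blocks.
\end{proof}

Next we use three of the blocks to control the edges inside the remaining one.

\begin{definition}\label{def:cyclic}
Given a walk $y_0y_1\dots y_L$ and $\rho\in\mathbb Z_4$, let $X_\rho=\{y_t:t\equiv\rho\pmod4\}$. For $x\in X_\rho$, let $N^+(x)=N(x)\cap X_{\rho+1}$. The walk is \emph{cyclic} if the four sets $X_\rho$ are pairwise disjoint and the following hold for every $\rho$.
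\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item $X_\rho$ is complete to $X_{\rho+2}$.
\item If $a,a'\in X_\rho$ and $N^+(a)\ne N^+(a')$, then $a\nsim a'$.
\item The sets $N^+(a)$ with $a\in X_\rho$ are linearly ordered by inclusion.
\end{enumerate}
\end{definition}

Every subwalk of a cyclic walk is cyclic.

\begin{lemma}\label{lem:cyclic}
In an $n$-admissible graph, every $h$-taut walk of length at least $\ell(h,L+12,n)$ has a cyclic subwalk of length $L$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:blocks} with $m=L+12$. Keep only the terms with subscripts $0,\dots,3$ in the first subwalk, $4,\dots,7$ in the second, $8,\dots,L+8$ in the third, and $L+9,\dots,L+12$ in the fourth. Then~\eqref{eq:pattern} applies to any two kept terms from different subwalks. We show that the walk given by $y_t=x^3_{t+8}$ for $0\le t\le L$ is cyclic.

Fix $\rho$. For $i\in\{1,2,4\}$, let $a_i,b_i,c_i,d_i$ be the kept terms of the $i$th subwalk with subscripts congruent to $\rho,\rho+1,\rho+2,\rho+3$, respectively. Among $a_4,b_4,c_4,d_4$, a vertex of $X_\rho$ is adjacent to exactly $c_4$ and $d_4$. Different residues give different pairs, so the four sets $X_\rho$ are disjoint.

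If $a\in X_\rho$ and $c\in X_{\rho+2}$ are nonadjacent, then $a,b_1,a_2,c,b_4$ is an induced $P_5$. This proves (C1).

Let $a,a'\in X_\rho$ and $b\in N^+(a)\setminus N^+(a')$. If $a\sim a'$, then $a',a,b,d_1,b_4$ is an induced $P_5$. This proves (C2).

Finally, suppose that there is also a vertex $b'\in N^+(a')\setminus N^+(a)$. If $b\sim b'$, then $b',b,a,c_4,a_1$ is an induced $P_5$. If $b\nsim b'$, then $a,b,a_4,b',a'$ is an induced $P_5$, because $a\nsim a'$. This proves (C3).
\end{proof}

A shortest route that moves forward through $X_0,X_1,X_2,X_3,X_0,\dots$ will induce a spiral. The main point of the next proof is that such a route cannot skip much of the walk in one step.

\begin{lemma}\label{lem:spiral}
For all $h,n\ge1$ there is an integer $L(h,n)$ such that every $n$-admissible graph with an $h$-taut walk of length $L(h,n)$ contains an induced $S_n$.
\end{lemma}
\begin{proof}
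Fix $n$, and let $G$ be $n$-admissible and $S_n$-free. Call a labelling \emph{aligned} if steps with the same label have positions congruent modulo $4$. Define
\[
g(0)=1,\qquad g(h)=(n+1)\bigl(\ell(h,2g(h-1),n)+1\bigr)\quad(h\ge1).
\]
We prove by induction on $h$ that no cyclic walk of length $g(h)$ in $G$ has an aligned taut labelling with at most $h$ labels. Any taut labelling with $h$ labels can be refined to an aligned one with at most $4h$ labels. So, by Lemma~\ref{lem:cyclic}, we may then take $L(h,n)=\ell(h,g(4h)+12,n)$.

The case $h=0$ is trivial. Let $h\ge1$, put $m=g(h-1)$ and $\ell=\ell(h,2m,n)$, and suppose that $y_0\dots y_{g(h)}$ is such a labelled walk. By induction, all $h$ labels occur in every subwalk of length $m$. Define $X_\rho$ and $N^+$ for the whole walk as in Definition~\ref{def:cyclic}.

\medskip
\noindent\textit{Claim:} If $s<t$, $t-s\equiv1\pmod4$, and $y_s\sim y_t$, then $t-s\le\ell+1$.

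Otherwise Lemma~\ref{lem:blocks} applies to $y_{s+1}\dots y_{t-1}$ and gives four subwalks of length $2m$. In the first half of the first subwalk, choose a step $(y_{s'},y_{s'+1})$ with the same label as step $s$. In the second half of the second subwalk, choose a step $(y_{t'-1},y_{t'})$ with the same label as step $t-1$. Then $s<s'<t'<t$. Since the labelling is aligned, $s'\equiv s$ and $t'\equiv t\pmod4$. The two subwalks start at congruent positions, so~\eqref{eq:pattern} gives $y_{s'}\nsim y_{t'}$.

The vertices $y_s$, $y_{s'}$, and $y_{t'-1}$ lie in the same set $X_\rho$. Tautness for steps $s$ and $s'$ gives $y_{s'+1}\in N^+(y_{s'})\setminus N^+(y_s)$. By (C3) we have $N^+(y_s)\subseteq N^+(y_{s'})$, and hence $y_{s'}\sim y_t$. Tautness for steps $t'-1$ and $t-1$ gives $y_{t'-1}\nsim y_t$. Therefore
\[
y_t\in N^+(y_{s'})\setminus N^+(y_{t'-1})\quad\text{and}\quad y_{t'}\in N^+(y_{t'-1})\setminus N^+(y_{s'}).
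\]
This contradicts (C3) and proves the claim.

\medskip
Choose $0=t_0<t_1<\dots<t_d=g(h)$, with $d$ as small as possible, such that $t_{j+1}-t_j\equiv1\pmod4$ and $y_{t_j}\sim y_{t_{j+1}}$ for all $j<d$. The walk itself shows that such a sequence exists, and the claim gives $d\ge n+1$. Put $v_j=y_{t_j}$, so that $v_j\in X_{j\bmod4}$. By the minimality of $d$,
\begin{equation}\label{eq:short}
v_i\nsim v_j\quad\text{whenever }j-i>1\text{ and }j-i\equiv1\pmod4.
\end{equation}

Let $0\le i<j\le n$ with $i\equiv j\pmod4$. By~\eqref{eq:short}, $v_{j+1}\in N^+(v_j)\setminus N^+(v_i)$. Thus $v_i\ne v_j$, and $v_i\nsim v_j$ by (C2). Also $N^+(v_i)\subseteq N^+(v_j)$ by (C3), so $v_{i+1}\sim v_j$. This determines all pairs among $v_1,\dots,v_n$ whose indices differ by $0$ or $3$ modulo $4$. Pairs whose indices differ by $2$ modulo $4$ are adjacent by (C1). As the sets $X_\rho$ are disjoint, $v_1,\dots,v_n$ are distinct. Together with~\eqref{eq:short}, this shows that they induce $S_n$, a contradiction.
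\end{proof}

\begin{theorem}\label{thm:structure}
For all $k,n\ge1$,
\[
\numcrit{k}{P_5,S_n,U_n}<\infty\qquad\text{and}\qquad\numcrit{5}{P_5,S_n}<\infty.
\]
\end{theorem}
\begin{proof}
Let $G$ belong to one of these two sets, with $k=5$ in the second case. Every proper induced subgraph of $G$ is $n$-admissible, since it is $U_n$-free in the first case and $4$-colourable in the second. Put $f(h)=L(h,n)$. By Lemma~\ref{lem:spiral}, no proper induced subgraph of $G$ has an $h$-taut walk of length $f(h)$ for any $h$. Lemma~\ref{lem:walk} now gives $|V(G)|<N(k,f)$.
\end{proof}

\section{$(P_5,H)$-free graphs for arbitrary $H$}\label{sec:dichotomy}

For the infinite side of the dichotomies we use known graphs. For $q\ge2$ and $r\ge4$, let $G(q,r)$ be the graph on $\{0,1,\dots,rq\}$, viewed as the circle $\mathbb Z_{rq+1}$, in which two vertices are adjacent if and only if both arcs between them have length at least $q$. This is the circular clique $K_{(rq+1)/q}$; see~\cite{BondyHell}.

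To recover the usual description of this graph, put $v_j=jq$. This lists every vertex, because $q$ is invertible modulo $rq+1$. If $1\le d\le rq-1$ and $d=ra+b$ with $0\le b<r$, then $0\le a<q$ and $dq\equiv bq-a\pmod{rq+1}$. Hence, for such $d$,
\begin{equation}\label{eq:relabel}
v_i\sim v_{i+d}\iff d=1\ \text{ or }\ d\not\equiv0,1\pmod r.
\end{equation}
So $G(q,r)$ is the graph of that name in~\cite{CH}, and the case $r=4$ comes from~\cite{HMRSV}. Part b) of the next lemma is from those papers, and the net, co-net, and short antiholes were excluded from $G(q,r)$ in~\cite{BC}. Part a) accounts for all of these forbidden subgraphs at once.

\begin{lemma}\label{lem:circular}
Let $q\ge2$ and $r\ge4$.
\begin{enumerate}[label=\alph*)]
\item If $H$ is an induced subgraph of $G(q,r)$ with no induced $\overline{C_m}$ for $m>r$, then $H$ is an induced subgraph of $T((r-1)q+2,q)$.
\item $G(q,r)$ is $P_5$-free and $(r+1)$-vertex-critical.
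\item Deleting any vertex from $G(q,4)$ leaves $S_{4q}$.
\item $Y_q$ is an induced subgraph of both $S_{4q}$ and $U_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe that $\{0,1,\dots,(r-1)q+1\}$ induces $T((r-1)q+2,q)$ in $G(q,r)$.

For a), define the \emph{gaps} of a nonempty vertex set to be the clockwise distances between its cyclically consecutive elements, so that they sum to $rq+1$. If $V(H)$ has a gap of at least $q$, then a rotation moves it into $\{0,\dots,(r-1)q+1\}$, and we are done. Otherwise, take a minimal nonempty set $Z\subseteq V(H)$ whose gaps are all less than $q$. Then $|Z|>r$. By minimality, any two consecutive gaps of $Z$ sum to at least $q$. So two vertices of $Z$ are nonadjacent exactly when they are cyclically consecutive. Thus $Z$ induces $\overline{C_{|Z|}}$, a contradiction.

For b), part a) and Theorem~\ref{thm:unit} show that $G(q,r)$ is $2P_2$-free, and hence $P_5$-free. Part a) also shows that stable sets have at most $q$ vertices, so $\chi(G(q,r))>r$. After a vertex is deleted, the rest splits into $r$ stable sets of $q$ consecutive vertices.

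For c), by symmetry we may delete $v_0$, and then~\eqref{eq:relabel} applies.

For d), the observation above shows that $Y_q$ is an induced subgraph of $G(q,4)$. Since $3q+2\le4q$, it is an induced subgraph of $S_{4q}$ by c), and of $U_q$ by definition.
\end{proof}

We first treat $k=5$. The case $m=1$ of the following theorem solves Problem~\ref{prob:five}.

\begin{theorem}\label{thm:five}
Let $H_1,\dots,H_m$ be graphs. Then $\numcrit{5}{P_5,H_1,\dots,H_m}<\infty$ if and only if some $H_i$ is an induced subgraph of $S_n$ for some $n$.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:structure}. Conversely, suppose that the set is finite. By Lemma~\ref{lem:circular}\,b), for large $q$ the graph $G(q,4)$ contains some $H_i$ as a proper induced subgraph. By Lemma~\ref{lem:circular}\,c), this $H_i$ is an induced subgraph of $S_{4q}$.
\end{proof}

We can now prove our main result, which solves Problem~\ref{prob:all}.

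\begin{theorem}\label{thm:main}
For every graph $H$, the following are equivalent.
\begin{enumerate}[label=\alph*)]
\item $\numcrit{k}{P_5,H}<\infty$ for all $k\ge1$.
\item $\numcrit{5}{P_5,H}<\infty$ and $\numcrit{9}{P_5,H}<\infty$.
\item $H$ is an induced subgraph of $Y_q$ for some $q\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly a) implies b). Assume b). By Lemma~\ref{lem:circular}\,b), for large $q$ the graph $H$ is a proper induced subgraph of both $G(q,4)$ and $G(q,8)$. The first containment shows that $H$ is $4$-colourable, so $H$ has no induced $\overline{C_m}$ with $m>8$. By Lemma~\ref{lem:circular}\,a) with $r=8$, the graph $\overline H$ is a unit interval graph. Hence $H$ has no induced $\overline{C_m}$ with $m\ge4$. Lemma~\ref{lem:circular}\,a) with $r=4$ now gives c).

Assume c), and put $n=4q$. The map $tq+i\mapsto tn+i$, for $0\le t\le3$ and $0\le i<q$, embeds $U_q$ in $U_n$ as an induced subgraph. By Lemma~\ref{lem:circular}\,d), every $H$-free graph is therefore $(S_n,U_n)$-free. So a) follows from Theorem~\ref{thm:structure}.
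\end{proof}

For $K_4$-free graphs, condition c) has a simpler form. The proof uses the standard partition of a unit interval graph into consecutive cliques; compare the universal graphs in~\cite{Lozin}.

\begin{lemma}\label{lem:embed}
If $H$ is $K_4$-free and $\overline H$ is a unit interval graph, then $H$ is an induced subgraph of $Y_q$ for some $q\ge2$.
\end{lemma}
\begin{proof}
Choose distinct real numbers $\pi(v)$ such that $u\sim v$ in $H$ exactly when $|\pi(u)-\pi(v)|\ge1$. Partition $V(H)$ into sets $V_0,V_1,\dots$ as follows. Let $z_t$ be the vertex with the least value of $\pi$ outside the earlier sets, and let
\[
V_t=\{v:\pi(z_t)\le\pi(v)<\pi(z_t)+1\}.
\]
The vertices $z_t$ form a clique, so there are at most three sets. Each set is stable, and $V_0$ is complete to $V_2$. Put $e(v)=\pi(v)-t$ for $v\in V_t$. Then $u\in V_t$ and $v\in V_{t+1}$ are adjacent exactly when $e(u)\le e(v)$.

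Let $q=\max\{2,|V(H)|\}$, and send $v\in V_t$ to $tq+|\{w:e(w)<e(v)\}|$. This embeds $H$ as an induced subgraph of $T(3q,q)$, and hence of $Y_q$.
\end{proof}

\begin{theorem}\label{thm:K4free}
Let $k\ge5$, and let $H$ be a $K_4$-free graph with no induced $\overline{C_m}$ for $m\ge k$. Then $\numcrit{k}{P_5,H}<\infty$ if and only if $\overline H$ is a unit interval graph.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:embed} and Theorem~\ref{thm:main}. Conversely, if the set is finite, then $H$ is an induced subgraph of some $G(q,k-1)$ by Lemma~\ref{lem:circular}\,b). Part a) of that lemma shows that $\overline H$ is a unit interval graph.
\end{proof}

The hypothesis on $\overline{C_m}$ is automatic if $k\ge8$, if $\chi(H)\le3$ and $k\ge7$, or if $H$ is bipartite. The only bipartite graph listed in Theorem~\ref{thm:unit} is $2P_2$, so the last case is the dichotomy of~\cite{BC}.

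\begin{corollary}\label{cor:conj}
Conjecture~\ref{conj:three} is true.
\end{corollary}
\begin{proof}
A $3$-colourable graph $H$ is $K_4$-free and has no induced $\overline{C_m}$ with $m\ge7$. By Theorem~\ref{thm:unit}, the condition in the conjecture therefore says that $\overline H$ is a unit interval graph. This is necessary by Theorem~\ref{thm:K4free} with $k=7$, and sufficient by Lemma~\ref{lem:embed} and Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:order5}
Let $H$ have order $5$. Then $\numcrit{k}{P_5,H}<\infty$ for all $k$ if and only if $H$ is $(2P_2,K_3+P_1)$-free and is neither $C_5$ nor $K_5$. In particular, this holds for $K_5-e$ and $\overline{P_3+2P_1}$.
\end{corollary}
\begin{proof}
For $q\ge2$, the graph $Y_q$ is $K_5$-free because $3q+1<4q$, and it is $(2P_2,K_3+P_1,C_5)$-free by Theorem~\ref{thm:unit}. So necessity follows from Theorem~\ref{thm:main}.

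Conversely, let $H$ satisfy the condition. Then $\overline H$ is a unit interval graph, so Lemma~\ref{lem:embed} applies if $H$ is $K_4$-free. If $H$ contains $K_4$, the fifth vertex has two or three neighbours in it. Then $H$ is $\overline{P_3+2P_1}$ or $K_5-e$, and these are induced in $Y_2$ by $\{0,1,2,4,6\}$ and $\{0,1,3,5,7\}$, respectively. In every case Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} shows that the graphs $G(q,r)$ explain every failure of finiteness. If the $(P_5,H)$-free graphs include infinitely many $k$-vertex-critical graphs for some $k$, then they include infinitely many of the graphs $G(q,4)$ or infinitely many of the graphs $G(q,8)$. For all other $H$ and each fixed $k$, our results and~\cite{HKLSS} give a polynomial-time \kcol{} algorithm for $(P_5,H)$-free graphs that certifies both answers. Our bounds on the order of the critical graphs come from repeated use of Ramsey's theorem, and we have not tried to make them small.

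Theorem~\ref{thm:K4free} does not extend to all $4$-chromatic graphs. The complete multipartite graphs $K_{2,2,1,1}$ and $K_{3,1,1,1}$ are complements of unit interval graphs. In an induced copy of either one in $T(p,q)$, the four parts occupy disjoint ranges at distance at least $q$ from each other, so the extreme vertices differ by at least $3q+2$. Hence neither graph is induced in any $Y_q$. By Lemma~\ref{lem:circular}\,a), neither is induced in any $G(q,4)$, and so $\critset{5}{P_5,K_{2,2,1,1},K_{3,1,1,1}}$ is infinite.

For a single value $k\ge6$ our classification is not complete, because a graph $H$ that fails at $k=5$ may still give finiteness for larger $k$. By Corollary~\ref{cor:order5} and Lemma~\ref{lem:circular}, the only graph of order $5$ for which any value of $k$ is undecided is $K_5$.

\begin{problem}
For which $k\ge6$ is $\critset{k}{P_5,K_5}$ finite?
\end{problem}

Lemma~\ref{lem:walk} holds for every $k$. Finiteness for a given $k$ would therefore follow from showing that the long taut walks it provides cannot occur in a $k$-vertex-critical $(P_5,K_5)$-free graph.

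\end{document}
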